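# A short proof of the full asymptotic expansion for orbit-summable quadrant walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nessmann showed that the number of orbit-summable quadrant walks with a fixed endpoint has a complete asymptotic expansion with discrete polyharmonic coefficients. We give a short, self-contained proof. Each coefficient is a linear functional applied to a product of two orbit sums. The exponent, the polyharmonicity and the degrees then follow by counting orders of vanishing at the saddle point. The Denisov–Wachtel local limit theorem is not needed.

## 1. The theorem

We shift the quadrant to $\mathcal Q=\{1,2,\dots\}^2$, so that its corner is $(1,1)$. For $z=(x,y)$ and $B=(k,l)$, write $z^B=x^ky^l$. Points of $(\mathbb C^*)^2$ are multiplied coordinatewise.

Fix a set of steps $s\in\{-1,0,1\}^2\setminus\{0\}$ with weights $\omega_s>0$. Assume that the steps lie in no closed half-plane bounded by a line through $0$. Let $q_n(A,B)$ be the total weight of the $n$-step walks from $A$ to $B$ in $\mathcal Q$, and put
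$$S(z)=\sum_s\omega_sz^s=a_+(x)\,y+a_0(x)+a_-(x)/y .$$

**Constants.** In logarithmic coordinates, $S$ is strictly convex and coercive on $\mathbb R_{>0}^2$. It therefore has a unique minimiser $z_0$, which equals $(1,1)$ exactly when the drift $\sum_s\omega_ss$ is zero. Set
$$\gamma=S(z_0),\qquad \Sigma=\frac1\gamma\sum_s\omega_sz_0^s\,ss^{\mathsf T},\qquad \theta=\arccos\frac{-\Sigma_{12}}{\sqrt{\Sigma_{11}\Sigma_{22}}}\in(0,\pi).$$

Let $H$ be the group of points $\eta$ of the unit torus for which $\eta^s$ takes the same value $\zeta_\eta$ for all steps $s$. It is finite, because the differences of steps span $\mathbb R^2$. The points $\eta z_0$ are the dominant saddle point and its associated saddle points. Put
$$\chi_n(A,B)=\sum_{\eta\in H}\eta^{A-B}\zeta_\eta^{\,n}.$$

**Orbit sums.** The involution $\Phi(x,y)=\bigl(x,\ a_-(x)/(a_+(x)y)\bigr)$ preserves $S$. So does the analogous involution $\Psi$ that changes $x$. Assume that the group $G=\langle\Phi,\Psi\rangle$ is finite, and give both generators the sign $-1$. For $A\in\mathbb Z^2$ define
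$$N_A(z)=\sum_{g\in G}\operatorname{sgn}(g)\,g(z)^A .$$
The model is *orbit-summable from* $A\in\mathcal Q$ if $q_n(A,B)=[z^B]\,N_AS^n$ for all $n\ge0$ and $B\in\mathcal Q$. Precisely, we require
$$q_n(A,B)=\int_T N_A\,z^{-B}S^n\,d\mu,\qquad d\mu=\frac{dx\wedge dy}{(2\pi i)^2\,xy},\tag{1}$$
for some torus $T=\{|x|=r_1,\ |y|=r_2\}$ on which the rational function $N_A$ is regular.

This covers coefficient extraction in iterated Laurent series or with respect to any term order. Indeed, such an expansion inverts the denominator as a geometric series about a vertex of its Newton polygon. It converges on any torus where that vertex term dominates the others.

**Laplacians.** For functions on $\mathcal Q$, put
$$\triangle v(B)=\sum_s\omega_sv(B-s)-\gamma v(B),\qquad \tilde\triangle v(A)=\sum_s\omega_sv(A+s)-\gamma v(A),$$
where the function is extended by zero outside $\mathcal Q$ before each application. We call $v$ *$\gamma$-polyharmonic of order $p$* if $\triangle^pv=0$. On functions of $(A,B)$, the operator $\triangle$ acts on $B$ and $\tilde\triangle$ acts on $A$.

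**Theorem.** *Suppose that the model is orbit-summable from some point. Then $c=\pi/\theta$ is an integer, and there are functions $v_1,v_2,\dots$ on $\mathcal Q\times\mathcal Q$ with the following properties.*

**(a)** *If the model is orbit-summable from $A$, then for all $B\in\mathcal Q$ and $m\ge1$,*
$$q_n(A,B)=\frac{\gamma^n}{n^c}\left[\chi_n(A,B)\sum_{p=1}^{m-1}\frac{v_p(A,B)}{n^p}+O(n^{-m})\right].$$

**(b)** *$\triangle^i\tilde\triangle^{p-i}v_p=0$ for $0\le i\le p$. In particular, $v_p(A,\cdot)$ is $\gamma$-polyharmonic of order $p$.*

**(c)** *$(-\triangle)^{p-1}v_p>0$ everywhere. In particular, $v_1>0$ and the order $p$ is exact.*

**(d)** *$v_p$ is $z_0^{A-B}$ times a real polynomial, of degree exactly $c+2p-2$ in each of $A$ and $B$ when the other is fixed. Hence $v_p(A,\cdot)$ is a polynomial if and only if the drift is zero.*

*The $v_p$ are computed explicitly from the Cauchy integral (1), by formulas (4) and (8) below.*

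### Previous work and what is new

Bousquet-Mélou and Mishna [2] established the orbit-sum formula for 19 unweighted models, and Kauers and Yatchak [3] did so for weighted families. Denisov and Wachtel [4] found the first term of the asymptotics for general walks in cones. Chapon, Fusy and Raschel [5] obtained polyharmonic expansions in examples and proposed them more generally.

Nessmann [1] proved the expansion for orbit-summable models. His main theorem, Theorem 3.1, is contained in the case $A=(1,1)$ above. His Theorem 4.1 treats other starting points, again from (1). Related expansions are in [6] and, in dimension one, [7]. I know of no other proof of Nessmann's theorem.

We have corrected two misprints. The periodic factor $\chi_n$ is the one derived in the proof in [1]; the statement there has the opposite signs on $k,l$ and omits the dominant saddle point. The degree $c+2p-2$ agrees with the examples in [1], although its Corollary 3.1 prints $c+2p-1$.

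Like [1], we apply Laplace's method to (1). Our new ingredient is that the Laplace coefficients are $G$-invariant, which gives the symmetric formula (6). The resulting proof differs from that of [1] in three ways.

- **The exponent.** In [1], $c=\pi/\theta$ is imported from the local limit theorem of [4], which rests on a coupling with Brownian motion. Here it follows from the reflection symmetry of the orbit sum.
- **Polyharmonicity.** In [1], this takes a separate induction on the expansion, with a Vandermonde argument. Here it holds because $S-1$ vanishes to order two at the normalised saddle point. The same computation gives (c).
- **Poles.** In [1], the poles of the orbit sum are discarded on the ground that they lie on lines parallel to the axes. This fails for some weighted models (see Section 5). Lemma 2 treats all cases.

Several ideas are borrowed. The linearisation of $G$ as a reflection group is due to Gohier, Humbert and Raschel [8]. The link between harmonic polynomials and angles $\pi/c$ is due to Humbert and Raschel [9], who deduce positivity using [4]; we use the minimum principle instead. Symmetrising an integrand as in (6) is classical for Weyl groups, and Lemma 2 adapts Hermite's reduction of rational integrals. None of the results just cited is assumed in the proof.

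## 2. Normalisation

Replace $\omega_s$ by $\omega_sz_0^s/\gamma$. This multiplies $q_n(A,B)$ by $\gamma^{-n}z_0^{B-A}$, conjugates $G$ by $z\mapsto z_0z$, and replaces $N_A(z)$ by $z_0^{-A}N_A(z_0z)$. So (1) is preserved, with $T$ replaced by $z_0^{-1}T$. Multiplication by $z_0^{A-B}$ intertwines the new Laplacians with the old ones, up to the factor $\gamma$. We may therefore assume
$$z_0=(1,1),\qquad\gamma=1 .$$

Near $(1,1)$ we use coordinates $z=(e^{\xi_1},e^{\xi_2})$ and write $f(\xi)$ for $f(z)$. With the positive definite form $\sigma(\xi)=\xi^{\mathsf T}\Sigma\xi$, we have
$$S(\xi)=1+\tfrac12\sigma(\xi)+O(|\xi|^3).$$
Zero drift gives $a_+(1)=a_-(1)>0$, so
$$\Phi(\xi)=(\xi_1,\ \varphi(\xi_1)-\xi_2),\qquad\varphi(0)=0,\tag{2}$$
with $\varphi$ real analytic. The same holds for $\Psi$ with the coordinates exchanged. Thus every $g\in G$ is regular at $\xi=0$ and fixes that point. The definition of $N_A$ gives four facts.

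- **(N1)** $N_A\circ g=\operatorname{sgn}(g)N_A$.
- **(N2)** $N_A=0$ if $A$ lies on an axis, since $z^A$ is then fixed by $\Phi$ or $\Psi$.
- **(N3)** $\sum_s\omega_sN_{A+s}=SN_A$, since $S$ is $G$-invariant.
- **(N4)** The Taylor coefficients of order $k$ of $N_A$ at $\xi=0$ are real polynomials in $A$ of degree at most $k$, since $g(z)^A=e^{\langle A,g(\xi)\rangle}$.

On the unit torus $|S|\le1$, with equality exactly on $H$. For $\eta\in H$, the substitution $z\mapsto\eta z$ multiplies every monomial of $S$ by $\zeta_\eta$. The second coordinate of $\Phi$ is $y$ times the quotient $(a_-/y)/(a_+y)$, and this quotient is unchanged. So $\Phi$, and likewise $\Psi$, commutes with the substitution. Hence
$$S(\eta z)=\zeta_\eta S(z),\qquad N_A(\eta z)=\eta^AN_A(z).\tag{3}$$

## 3. Three lemmas

Call a sequence *negligible* if it is $O(\rho^n)$ for some $\rho<1$. For $f$ holomorphic near $\xi=0$, put
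$$I_n(f)=\frac1{4\pi^2}\int_Uf(i\xi)\,S(i\xi)^n\,d\xi ,$$
where $U\subset\mathbb R^2$ is a small closed rectangle centred at $0$. Shrinking $U$ changes $I_n(f)$ by a negligible amount.

**Lemma 1 (Laplace coefficients).** *There is an asymptotic expansion $I_n(f)\sim\sum_{j\ge0}L_j(f)\,n^{-j-1}$, where*
$$L_j(f)=\frac1{4\pi^2}\int_{\mathbb R^2}[\tau^{2j}]\Bigl(f(i\tau\xi)\,e^{\tau^{-2}\log S(i\tau\xi)}\Bigr)\,d\xi .\tag{4}$$
*The functional $L_j$ is a real linear combination of derivatives at $0$ of order at most $2j$. If $f=f_{2j}+O(|\xi|^{2j+1})$ with $f_{2j}$ homogeneous of degree $2j$, possibly zero, then*
$$L_j(f)=\frac{(-1)^j}{4\pi^2}\int_{\mathbb R^2}f_{2j}\,e^{-\sigma/2}\,d\xi .\tag{5}$$
*Moreover, $L_j(f\circ g)=L_j(f)$ for all $g\in G$.*

*Proof.* Everything except invariance is the standard Laplace method, which we recall. Let $F(\tau,\xi)$ be the function in parentheses in (4). For $\tau=n^{-1/2}$, rescaling gives $4\pi^2nI_n(f)=\int_{U/\tau}F(\tau,\xi)\,d\xi$. The exponent in $F$ equals
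$$-\int_0^1(1-t)\,(\log S)''(it\tau\xi)[\xi,\xi]\,dt .$$
So for small $U$ we have $|\partial_\tau^kF|\le C_k(1+|\xi|)^{3k}e^{-\sigma(\xi)/4}$ whenever $\tau\xi\in U$, and we may integrate Taylor's formula in $\tau$. Each Taylor coefficient is a polynomial times $e^{-\sigma/2}$, so its integral extends to $\mathbb R^2$ at negligible cost. The odd coefficients integrate to zero because $F(-\tau,\xi)=F(\tau,-\xi)$. This proves (4), from which the next two assertions are read off.

By symmetry, it suffices to prove invariance under $\Phi$. Take $U=[-\delta,\delta]\times[-\varepsilon,\varepsilon]$ and fix $\xi_1\in[-i\delta,i\delta]$. By (2) and $S\circ\Phi=S$,
$$\int_{-i\varepsilon}^{i\varepsilon}(f\circ\Phi)\,S^n\,d\xi_2=\int_{\varphi(\xi_1)-i\varepsilon}^{\varphi(\xi_1)+i\varepsilon}f\,S^n\,d\xi_2 .$$
Move the last segment back to $[-i\varepsilon,i\varepsilon]$ by Cauchy's theorem. The two connecting segments lie within $O(\delta)$ of the points $(0,\pm i\varepsilon)$, where $|S|<1$. For fixed small $\varepsilon$ and sufficiently small $\delta$, the difference $I_n(f\circ\Phi)-I_n(f)$ is therefore negligible. ∎

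**Lemma 2 (localisation).** *If (1) holds, then $q_n(A,B)-\chi_n(A,B)\,I_n(N_Az^{-B})$ is negligible.*

*Proof.* Let $D$ be the reduced denominator of $N_A$ in the factorial ring $\mathbb C[x^{\pm1},y^{\pm1}]$. It has no zero on $T$ or at $(1,1)$, and by (3) none on $H$. Choose $U$ so small that the patches $\eta e^{iU}$, $\eta\in H$, are disjoint and $D$ has no zero on their union $\Omega$. For rational $f$ with denominator dividing $D$, put
$$e_n(f)=\int_TfS^n\,d\mu-\int_\Omega fS^n\,d\mu .$$
By (1) and (3), the sequence in the lemma is $e_n(N_Az^{-B})$.

If $f$ is a Laurent polynomial, we may replace $T$ by the unit torus, and $e_n(f)$ is negligible. This finishes the proof when $N_A$ is a Laurent polynomial. In general we remove the poles in three steps.

*(i) On each irreducible component of $\{D=0\}$, the function $S$ is constant or generates the function field.*

Call an irreducible curve in $(\mathbb C^*)^2$ *tame* if it has this property. The map $\Phi$ is a regular involution of $(\mathbb C^*)^2$ minus the lines on which $a_+(x)a_-(x)=0$. These lines are tame, since on them $S$ is affine in $y$ or in $1/y$. So $\Phi$ maps a non-tame curve birationally onto another curve, which is non-tame because $S\circ\Phi=S$. The same holds for $\Psi$.

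Hence every $g\in G$ is regular, with values in $(\mathbb C^*)^2$, at all but finitely many points of a non-tame curve. Such a curve is therefore not a pole of $N_A$.

*(ii) For each $f$ there is a polynomial $R\neq0$ such that $e_n(R(S)f)$ is negligible.*

We use induction on the number of irreducible factors of the denominator, counted with multiplicity. Write $f=M/(h^kD_1)$, with $h$ irreducible, $k\ge1$ and $h\nmid D_1$. If $S$ equals a constant $\lambda$ on the curve $h=0$, then $(S-\lambda)f$ has a smaller denominator, and we are done.

Otherwise put $J=xy(S_xh_y-S_yh_x)$. This is a tangential derivative of $S$ along the curve, so it does not vanish identically there. By (i), on the curve we have $M/(D_1J)=R_1(S)/R_0(S)$ for some polynomials $R_0\ne0$ and $R_1$. Then $h$ divides $R_0(S)M-R_1(S)D_1J$, so
$$R_0(S)f-R_1(S)\,J/h^k$$
has a smaller denominator. Since $e_n(Sf)=e_{n+1}(f)$, it remains to show that $e_n(J/h^k)$ is negligible. But
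$$S^n\,\frac{J}{h^k}\,\frac{dx\wedge dy}{xy}=d\left(\frac{S^{n+1}}{n+1}\,\frac{dh}{h^k}\right).$$
By Stokes' theorem, the integral over $T$ is zero. The integral over $\Omega$ is a negligible boundary term, because $|S|<1$ on $\partial\Omega$.

*(iii) Removing $R$.*

Let $e_n=e_n(N_Az^{-B})$. By (ii), a nontrivial linear combination of shifts of $(e_n)$ is negligible. Hence $E(t)=\sum e_nt^n$ extends meromorphically to a disc of radius greater than $1$.

Comparison with unconstrained walks gives $0\le q_n(A,B)\le[z^{B-A}]S^n$. So both terms of $e_n$ are bounded by a constant times the mean of $|S|^n$ on the unit torus, and $e_n\to0$. Thus $E$ is holomorphic for $|t|<1$, and $(1-|t|)E(t)\to0$ as $|t|\uparrow1$. This excludes poles on the unit circle, so $(e_n)$ is negligible. ∎

Call a real polynomial $V(k,l)$ *Dirichlet harmonic* if it vanishes on both axes and satisfies $\sum_s\omega_sV(B+s)=V(B)$ identically, or the same identity with $B-s$ in place of $B+s$. The map $B\mapsto\Sigma^{-1/2}B$ takes the real quadrant to a sector of angle $\theta$. We use polar coordinates $(r,\phi)$ in which this sector is $0\le\phi\le\theta$.

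**Lemma 3 (harmonic polynomials).** *Let $V\ne0$ be Dirichlet harmonic of degree $d$. Its top-degree part is $\kappa r^d\sin d\phi$ for some $\kappa\neq0$, and $d\theta$ is a positive multiple of $\pi$. If $d\theta=\pi$ and $\kappa>0$, then $V>0$ on $\mathcal Q$.*

*Proof.* Reversing the steps if necessary, assume the identity with $B+s$. Let $V_d$ be the top-degree part. By Taylor's formula and zero drift, $\sum_s\omega_sV(B+s)-V(B)$ equals $\frac12\sum_{i,j}\Sigma_{ij}\partial_i\partial_jV_d$ plus terms of degree less than $d-2$. So $V_d$ is a classical harmonic function of $\Sigma^{-1/2}B$. Like $V$, it is divisible by $kl$, so it vanishes at $\phi=0$ and $\phi=\theta$. This proves the first assertion.

Suppose that $d\theta=\pi$ and $\kappa>0$. Since $kl$ is a positive multiple of $r^2\sin\phi\,\sin(\theta-\phi)$, the form $V_d/(kl)$ is positive on the closed quadrant minus the origin. It is the top-degree part of the polynomial $V/(kl)$. Hence $V>0$ at all but finitely many points of $\mathcal Q$.

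If $V$ is not positive on $\mathcal Q$, it therefore attains a minimum $\nu\le0$ at some $B\in\mathcal Q$. Each $B+s$ lies in $\mathcal Q$ or on an axis, so $V(B+s)\ge\nu$. These values average to $\nu$, so all of them equal $\nu$. Some step has $s_1+s_2>0$, and hence $s_1,s_2\ge0$. Repeating it gives infinitely many points of $\mathcal Q$ where $V=\nu$, a contradiction. ∎

## 4. Proof of the theorem

For $A,B\in\mathbb Z^2$ put $u_j(A,B)=L_j(N_Az^{-B})$. Compose the argument with each $g\in G$ and average. By Lemma 1 and (N1),
$$\boxed{\,u_j(A,B)=\frac1{|G|}\,L_j\bigl(N_AN_{-B}\bigr).\,}\tag{6}$$
By (N4) and (N2), $u_j$ is a real polynomial that vanishes when $A$ or $B$ lies on an axis.

**Step 1: $\pi/\theta$ is an integer.** Let (1) hold from $A_0$, and write $N=N_{A_0}$. Then $N\neq0$, since $q_0(A_0,A_0)=1$. If $N$ vanishes to order exactly $k$ at $\xi=0$, then (5) and (6) give
$$u_k(A_0,-A_0)=L_k(N^2)/|G|\ne0 .$$
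So there is a least $j$ for which the polynomial $V=u_j(A_0,\cdot)$ is nonzero. Multiply the identity
$$I_{n+1}(Nz^{-B})=\sum_s\omega_sI_n\bigl(Nz^{-(B-s)}\bigr)$$
by $n^{j+1}$ and let $n\to\infty$. This shows that $V$ is Dirichlet harmonic.

Now take $B\in A_0+|H|\,\mathbb Z_{\ge0}^2$ and let $n\to\infty$ through multiples of $|H|$. Then $\chi_n=|H|$, and Lemma 2 gives $n^{j+1}q_n(A_0,B)\to|H|\,V(B)$. So $V(B)\ge0$ for all these $B$, and the top-degree part $\kappa r^d\sin d\phi$ of $V$ is nonnegative for $0\le\phi\le\theta$. By Lemma 3, $d\theta=\pi$. Thus $c=\pi/\theta$ is an integer.

**Step 2: the orbit sums vanish to order $c$.** The differentials of $\Phi$ and $\Psi$ at $0$ preserve $\sigma$. By (2), they are the $\sigma$-orthogonal reflections that negate $(0,1)$ and $(1,0)$ respectively. The $\sigma$-angle between these vectors is $\pi-\theta$, so the two mirrors meet at angle $\theta=\pi/c$.

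Choose a linear isometry $w:(\mathbb R^2,\sigma)\to\mathbb C$ taking the mirrors to $\mathbb R$ and $e^{i\theta}\mathbb R$, and put $\Pi=\operatorname{Im}w^c$. The differentials generate a dihedral group whose mirrors are the $c$ lines $\Pi=0$, and each of its reflections negates $\Pi$.

By (N1), each reflection also negates the lowest-degree part of $N_A$. That part therefore vanishes on all $c$ lines and is divisible by $\Pi$. Hence
$$N_A(\xi)=W(A)\,\Pi(\xi)+O(|\xi|^{c+1})\qquad(A\in\mathbb Z^2).\tag{7}$$
By (N2)–(N4), $W$ is a Dirichlet harmonic polynomial of degree at most $c$.

To see that $W\ne0$, expand $\Pi(x-1,y-1)=\sum_Ab_Az^A$. This function is $\Pi(\xi)+O(|\xi|^{c+1})$, so its alternating sum over $G$ is
$$\sum_Ab_AN_A=|G|\,\Pi(\xi)+O(|\xi|^{c+1}).$$
Thus $\sum_Ab_AW(A)=|G|\neq0$.

By Lemma 3, $W$ has degree exactly $c$. The polynomial $W^*(B)=(-1)^cW(-B)$ is also Dirichlet harmonic, with the same top-degree part. After changing the sign of $\Pi$ if necessary, Lemma 3 gives $W>0$ and $W^*>0$ on $\mathcal Q$.

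**Step 3: counting orders of vanishing.** By (7), $N_AN_{-B}$ vanishes to order at least $2c$, so $u_j=0$ for $j<c$. Define
$$v_p(A,B)=u_{c+p-1}(A,B)=L_{c+p-1}\bigl(N_Az^{-B}\bigr).\tag{8}$$
For the original weights, this is to be multiplied by $z_0^{A-B}$. Lemmas 1 and 2 now give **(a)**.

By (6), (N3) and induction on $k$, for $0\le i\le k$ we have
$$\triangle^i\tilde\triangle^{k-i}v_p=\frac1{|G|}\,L_{c+p-1}\bigl((S-1)^kN_AN_{-B}\bigr).$$
At every stage the right side vanishes on the axes, by (N2), so it agrees there with the extension by zero. The function inside the functional is
$$W(A)W(-B)\,(\sigma/2)^k\,\Pi^2+O(|\xi|^{2c+2k+1}).$$
For $k=p$ it vanishes to order greater than $2(c+p-1)$, which proves **(b)**. For $k=p-1$, formula (5) gives
$$(-\triangle)^{p-1}v_p=\frac{W(A)\,W^*(B)}{4\pi^2|G|}\int_{\mathbb R^2}(\sigma/2)^{p-1}\,\Pi^2e^{-\sigma/2}\,d\xi>0,\tag{9}$$
which proves **(c)**.

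Finally, $L_{c+p-1}$ takes at most $2c+2p-2$ derivatives, and in (6) at least $c$ of them must fall on $N_A$. By (N4), the degree of $v_p$ in $B$ is at most $c+2p-2$. Each application of $\triangle$ lowers the degree by at least two, and (9) has degree $c$ in $B$. So the degree is exactly $c+2p-2$. The same argument with $\tilde\triangle$ applies to $A$. This proves **(d)**. ∎

## 5. Two complements

**The product decomposition.** Formula (6) also gives the decomposition of [1, Theorem 4.2] in a basis-free form. Write $N_A=\sum_{|\alpha|\ge c}W_\alpha(A)\,\xi^\alpha$. Then
$$v_p(A,B)=\frac1{|G|}\sum_{|\alpha|+|\beta|\le2c+2p-2}L_{c+p-1}(\xi^{\alpha+\beta})\;W_\alpha(A)\,W_\beta(-B).$$
By (N2) and (N3), $\tilde\triangle^kW_\alpha$ is the coefficient of $\xi^\alpha$ in $(S-1)^kN_A$, which is zero when $c+2k>|\alpha|$. So $W_\alpha$ is polyharmonic for $\tilde\triangle$ of order at most $1+(|\alpha|-c)/2$. Likewise $W_\beta(-B)$ is polyharmonic for $\triangle$ of order at most $1+(|\beta|-c)/2$. In each product the two orders add up to at most $p+1$.

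**Why poles must be treated.** The model $S=(x+2+1/x)\,y+(1+x)/y$ belongs to Family 3a of [3], where it is shown to be orbit-summable. Its orbit sum is
$$N_{(1,1)}=\frac{\bigl((1+x)y^2+x-1\bigr)\bigl((1+x)y^2-x\bigr)\bigl(x^2y^2+x^2-y^2\bigr)}{xy\,(1+y^2)\,\bigl(x^2+(1+x)^2y^2\bigr)} .$$
Here $z_0=(1/2,\,1/\sqrt3)$. The polar curve $x^2+(1+x)^2y^2=0$ is not a union of lines, and it meets the torus through $z_0$ at $(e^{2\pi i/3}/2,\,1/\sqrt3)$. So one cannot simply move $T$ to that torus.

## References

1. A. Nessmann, *Full asymptotic expansion for orbit-summable quadrant walks and discrete polyharmonic functions*, European J. Combin. (2024); arXiv:2307.11539.
2. M. Bousquet-Mélou and M. Mishna, *Walks with small steps in the quarter plane*, Contemp. Math. 520 (2010), 1–39.
3. M. Kauers and R. Yatchak, *Walks in the quarter plane with multiple steps*, Proceedings of FPSAC 2015, 25–36; arXiv:1411.3537.
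4. D. Denisov and V. Wachtel, *Random walks in cones*, Ann. Probab. 43 (2015), 992–1044.
5. F. Chapon, É. Fusy and K. Raschel, *Polyharmonic functions and random processes in cones*, AofA 2020, LIPIcs 159, article 9.
6. A. Elvey Price, A. Nessmann and K. Raschel, *Logarithmic terms in discrete heat kernel expansions in the quadrant*, Ann. Inst. H. Poincaré D 13 (2026), 245–279.
7. A. Tarasov, *Asymptotic expansions for random walks conditioned to stay positive with arbitrary endpoints*, arXiv:2610.33612.
8. L. Gohier, E. Humbert and K. Raschel, *Enumeration of walks in multidimensional orthants and reflection groups*, arXiv:2501.05654.
9. E. Humbert and K. Raschel, *Discrete harmonic polynomials in multidimensional orthants*, arXiv:2505.19622.
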